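\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{construction}[equation]{Construction}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\setlist[enumerate]{leftmargin=*}

\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Frobk}{\underline{\mathrm{Frob}}_k}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
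\newcommand{\rt}{^{1/p^\infty}}
\newcommand{\pd}[1]{^{\langle #1\rangle}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tot}{Tot}

\begin{document}

\title[Endomorphisms of de Rham cohomology and the divided Frobenius]
{On endomorphisms of de Rham cohomology\\ and the divided Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Li and Mondal that determines all endomorphisms of
de Rham and crystalline cohomology, regarded as functors on smooth algebras over the truncated
Witt vectors of a perfect ring. After one application of descent, the argument takes place in
ordinary commutative algebra. It uses neither stacks nor deformation theory, and it treats all
truncation levels and all coefficient rings at once.
\end{abstract}

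\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a perfect ring of characteristic $p$, and let $m,n\ge 1$ be integers. To a smooth
$W_n(k)$-algebra $R$ one attaches the $E_\infty$-algebra
\[
\dR_{m,n}(R)=R\Gamma_{\mathrm{crys}}\bigl((R/p)/W_m(k)\bigr)\in \mathrm{CAlg}(D(W_m(k))),
\]
which for $m=1$ is the de Rham cohomology of $R/p$. Each value of this functor depends only on
$R/p$. The functor itself, however, has more symmetries for $n\ge2$ than for $n=1$, and the extra
symmetries account for the Deligne--Illusie decomposition. Li and Mondal \cite{LM24} found all
endomorphisms of $\dR_{m,n}$, after an arbitrary extension of coefficients. The purpose of this
paper is to prove their theorem by a direct calculation with divided power envelopes.

\subsection*{The Main Theorem}
Let $B$ be a $W_m(k)$-algebra. Its tilt $B^\flat=\varprojlim_{\varphi}B/p$ is a perfect
$k$-algebra; here $\varphi$ is the Frobenius. A locally constant function
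$i\colon\Spec B\to\N$ splits every $B$-algebra into finitely many factors, and we form $i$-th
powers of Frobenius maps factor by factor. Put
\begin{align*}
\Frobk(B)&=\{\,i\colon \Spec B\to\N \text{ locally constant}
   \mid \varphi^i\colon B^\flat\to B^\flat \text{ is $k$-linear}\,\},\\
G_n(B)&=\{\,u\in W(B)\mid pu=p \text{ and } p^{n-1}u=p^{n-1}\,\}.
\end{align*}
Thus $G_1(B)=\{1\}$. For $n\ge 2$ the second equation follows from the first, and $G_n$ is the
group scheme called $(1+W[p])^\times$ in \cite{LM24}.

\begin{theorem}[Li--Mondal, {\cite[Theorem 4.24]{LM24}}]\label{main}
The space $\End(\dR_{m,n}\otimes_{W_m(k)}B)$ is discrete, and there is a bijection, natural
in $B$,
\[
G_n(B)\times\Frobk(B)\xrightarrow{\ \sim\ }\End(\dR_{m,n}\otimes_{W_m(k)}B),
\qquad (u,i)\mapsto u\cdot\Frob^i .
\]
Writing $F$ for the Witt vector Frobenius, one has
$(u\cdot\Frob^i)\cdot(v\cdot\Frob^j)=uF^i(v)\cdot\Frob^{i+j}$.
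\end{theorem}

\begin{remark}\label{conventions}
\leavevmode
\begin{enumerate}
\item Products are written in geometric order, which is the order in which they are computed in
\cite{LM24}. That is, $a\cdot b$ acts as $a\circ b$ on spectra and as $b\circ a$ on cohomology.
\item In \cite[Definition 4.6]{LM24}, $\Frobk(B)$ consists of those $k$-algebra endomorphisms
of the ring scheme $\Spec B[x\rt]$ that send $x$ to a finite sum $\sum_{i\ge0}b_ix^{p^i}$.
Lemma~\ref{tilt} shows that the two definitions agree.
\item If $pB=0$, then $p=VF$ on $W(B)$, so $pu=p$ is equivalent to $F(u)=1$. For general $B$, it
follows that the zeroth component of any $u\in G_n(B)$ is a unit modulo $p$. Hence $u$ is a unit
and $G_n(B)$ is a group. For $k=\Fp$ and $m=1$, the theorem therefore gives $\underline{\N}$ when
$n=1$ and $W^\times[F]\rtimes\underline{\N}$ when $n\ge2$, which is \cite[Theorem 1.1]{LM24}.
\end{enumerate}
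\end{remark}

\subsection*{Relation to earlier work}
The proof in \cite{LM24} replaces the functor by Drinfeld's ring stack $[W/pW]$
\cite{Dri18,Dri20}. This step uses quasisyntomic descent, To\"en's affine stacks, and Mondal's
theorem that de Rham cohomology has a unique deformation \cite{Mon21}. The case $m=n=1$ is then
settled by graded Cartier duality and extended to all $m$. Finally, the case $n\ge 2$ is deduced
from the case $n=1$ with the cotangent complex of a sheaf of animated rings.

Two later results bear on this route. Mondal \cite{Mon22} recovered the ring stack from de Rham
cohomology over a perfect field by Tannakian reconstruction. Lahoti and Manam \cite{LaMa25} proved
that the syntomification of a ring $A$ embeds fully faithfully into the stack of $A$-algebra
stacks, by showing that such a ring stack remembers the map it receives from the perfection of
$W$. This controls automorphisms of a much larger class of ring stacks; to apply it to
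Theorem~\ref{main} one must still pass from the functor to the stack.

Of the tools just listed we keep only descent. The results we quote are collected in
\S\ref{recollections}. They are general facts on Witt vectors and crystalline cohomology, and none
of them concerns endomorphisms. No result of \cite{LM24} is used.

Several of our ideas do come from earlier work. Proposition~\ref{points} is an explicit form of
the description of $\mathrm{Spf}\,A_{\mathrm{crys}}$ by maps to $[W/pW]$, due to Drinfeld and
Bhatt--Lurie \cite{Dri18,Dri20,BL22}. Its formulation by linear maps out of an ideal is a Witt
vector analogue of the semiperfect transmutation of \cite{Mon21} and \cite[\S3]{LM25}, where a
cohomology theory is likewise governed by a single module scheme. The formula in
Construction~\ref{construct} is that of \cite[Construction 4.16]{LM24}; the $W^\times[F]$-action
was first observed by Drinfeld. The use of the divided Frobenius attached to a lifting goes back
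to Fontaine--Messing and Kato \cite{FM87,Kat87}. Lemma~\ref{tilt} is standard, and the comparison
of weights and cross terms in Lemma~\ref{rigid} is modelled on \cite[\S\S10.3--10.4]{BLM21},
\cite[Theorem 3.13]{LL21} and \cite[Proposition 3.7]{LM24}. In those places it is applied to
theories with no endomorphisms beyond Frobenius. Our contribution is to make the whole problem
linear, so that this one comparison proves the theorem for every $m$ and $n$.

\subsection*{Outline of the proof}
\begin{enumerate}
\item By descent, it is enough to work with certain rings $W(Q)/I$, where $Q$ is perfect and
$p^n\in I$. Their cohomology is an ordinary ring, namely a divided power envelope
(Proposition~\ref{descent}).
\item A map from this envelope to a $B$-algebra $S$ amounts to a map $\alpha\colon Q\to S^\flat$
together with a semilinear map $\beta\colon I\to W(S)$ that plays the role of
$f\mapsto\varphi(f)/p$ (Proposition~\ref{points}). The integer $n$ enters only through the
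condition $\beta(p^n)=p^{n-1}$.
\item The endomorphism $u\cdot\Frob^i$ is $(\alpha,\beta)\mapsto(\varphi^i\alpha,\,uF^i\beta)$.
\item By the Yoneda lemma, any endomorphism acts on $\alpha$ by some $\varphi^i$, and on $\beta$
through a single semilinear map. We read off $u$ from one value of that map. The difference from
$u\cdot\Frob^i$ then vanishes because the divided power $x^N/N!$ is not additive for $N\geq2$.
\end{enumerate}
Steps (1) and (2) occupy \S\ref{sec2}, and steps (3) and (4) occupy \S\ref{sec3}.

\section{Divided Frobenius approach to crystalline cohomology}\label{sec2}

In this section we replace the cohomology functor by an explicit set-valued functor with the same
endomorphisms. From now on we fix $B$ and write
\[
A=W_n(k),\qquad \cH=\dR_{m,n}\otimes^L_{W_m(k)}B .
\]
Following \cite{LM24}, we view $\cH$ as a functor from animated $A$-algebras to
$\mathrm{CAlg}(D(B))$, left Kan extended from finitely generated polynomial algebras. This changes
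neither its values on smooth algebras nor its endomorphisms. We write $\gamma_N(f)=f^N/N!$. The
Frobenius of a $\delta$-ring is denoted by $\varphi$, except that we keep the letter $F$ for the
Witt vectors of a $B$-algebra.

\subsection{Recollections}\label{recollections}
We need two facts about $\delta$-rings.

\begin{theorem}[Joyal \cite{Joy85}]\label{joyal}
Let $D$ be a $\delta$-ring and $S$ a ring. Every ring map $\chi\colon D\to S$ lifts uniquely,
along the zeroth component $W(S)\to S$, to a map of $\delta$-rings $\tilde\chi\colon D\to W(S)$.
\end{theorem}

\begin{theorem}[{Bhatt--Scholze \cite[Corollary 2.39]{BS22}}]\label{envelope}
Let $E$ be a $p$-torsion free $\delta$-ring over $\Z_{(p)}$, and let $f_1,\dots,f_r\in E$ form a
regular sequence in $E/p$. The divided power envelope of $(f_1,\dots,f_r)$ is a subring of
$E[1/p]$, and it is the $\delta$-$E$-algebra freely generated by elements $z_1,\dots,z_r$ subject
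to $pz_j=\varphi(f_j)$.
\end{theorem}

For an animated $\Fp$-algebra $T$, let $C(T)=LW\Omega_T$ be its $p$-complete derived crystalline
cohomology, so that $C(T)/p$ is derived de Rham cohomology. Base change and the K\"unneth formula
give natural equivalences
\begin{equation}\label{basechange}
\cH(R)\simeq C(R\otimes^L_Ak)\otimes^L_{W(k)}B,\qquad
C(T\otimes_{\Fp}k)\otimes^L_{W(k)}B\simeq C(T)\otimes^L_{\Z_p}B .
\end{equation}

\begin{theorem}[{Bhatt--Morrow--Scholze \cite[Theorem 8.14, Example 5.12]{BMS19}}]\label{bms}
\leavevmode
\begin{enumerate}
\item Let $T$ be the quotient of a perfect $\Fp$-algebra $Q$ by a finite regular sequence. Then
$C(T)$ is discrete and $p$-torsion free. It is the $p$-completed divided power envelope
$A_{\mathrm{crys}}(T)$ of $W(Q)\to T$, naturally in the surjection $Q\to T$.
\item Let $T$ be a polynomial $\Fp$-algebra, and let $T\to T^0$ be a quasisyntomic cover, for
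instance a filtered colimit of faithfully flat local complete intersection maps. If $T^\bullet$ is
its \v{C}ech nerve, then $C(T)\simeq\Tot C(T^\bullet)$.
\end{enumerate}
\end{theorem}

In (1), divided powers are compatible with those on $p$. The reference takes $Q=T^\flat$, but for
every $Q$ the envelope is the initial $p$-adic divided power thickening of $T$. Statement (2) is
checked modulo $p$, where it is the cited descent for derived de Rham cohomology.

\subsection{Test pairs}
We now introduce the rings on which $\cH$ will be evaluated.

\begin{definition}\label{pair}
A \emph{test pair} $c=(Q,I)$ consists of a $k$-algebra $Q$ and an ideal $I\subset W(Q)$ which can
be written as
\[
Q=k[x_1\rt,x_2\rt,\dots],\qquad I=(p^n,f_1,\dots,f_r),\qquad f_j\equiv[x_j]\pmod p .
\]
Here the set of variables is at most countable and $r\geq 0$ is finite. The variables and the
$f_j$ are not part of the data. A morphism $(Q,I)\to(Q',I')$ is a $k$-algebra map $Q\to Q'$ such
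that $W(Q)\to W(Q')$ carries $I$ into $I'$. We denote the resulting essentially small category by
$\cC_n$.
\end{definition}

Given a test pair $c$, let $D_c\subset W(Q)[1/p]$ be the $W(Q)$-subalgebra generated by all
$\gamma_N(f)$ with $f\in I+(p)$, and put
\[
R_c=W(Q)/I,\qquad \cO_c=D_c\otimes_{W(k)}B .
\]
These rings are functorial in $c$. Since $\gamma_N(p)\in p\Z_p$ for $N\ge1$ (also when $p=2$), the
addition formula for divided powers gives
\begin{equation}\label{modp}
\gamma_N(f+pg)\equiv\gamma_N(f)\pmod{pD_c}\qquad\text{for } f\in I+(p),\ g\in W(Q).
\end{equation}
For the same reason, $D_c$ is generated by the divided powers of $f_1,\dots,f_r$, and also by
those of $[x_1],\dots,[x_r]$. The first description shows that $D_c$ is the $\delta$-ring of
Theorem~\ref{envelope}. To use the second, set
\[
a\pd{s}=[a]^s/\lfloor s\rfloor!\qquad\text{for } a\in Q,\ s\in\N[1/p].
\]
As $W(Q)$ is the $p$-completion of $W(k)[x_1\rt,x_2\rt,\dots]$, inspection of coefficients shows
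that the monomials
\begin{equation}\label{basis}
\prod_{j\le r}x_j\pd{s_j}\prod_{j>r}[x_j]^{s_j}\qquad(s_j\in\N[1/p],\text{ almost all zero})
\end{equation}
form a $W_m(k)$-basis of $D_c/p^m$. Hence they form a $B$-basis of $\cO_c$.

\begin{lemma}\label{value}
There is an equivalence $\cH(R_c)\simeq\cO_c$, natural in $c\in\cC_n$.
\end{lemma}

\begin{proof}
The ring $W_n(Q)$ is flat over $\Z/p^n$ and $f_1,\dots,f_r$ is regular modulo $p$, so $R_c$ is
flat over $\Z/p^n$. Therefore
$R_c\otimes^L_Ak=R_c\otimes^L_{\Z/p^n}\Fp=Q/(x_1,\dots,x_r)$. By \eqref{basechange} and
Theorem~\ref{bms}(1), we get $\cH(R_c)\simeq(D_c/p^m)\otimes^L_{W_m(k)}B$. This is $\cO_c$ because
$D_c/p^m$ is free.
\end{proof}

\begin{notation}\label{universal}
Let $U=k[y_0\rt,y_1\rt,\dots]$ and $\tau=\sum_{\nu\geq0}p^\nu[y_\nu]\in W(U)$. If $Q$ is a perfect
$k$-algebra and $f\in W(Q)$, the Teichm\"uller expansion of $f$ shows that exactly one $k$-algebra
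map $U\to Q$ carries $\tau$ to $f$. Tensor powers of $U$ are taken over $k$.
\end{notation}

\begin{proposition}\label{descent}
Restriction to test pairs is an equivalence from $\End(\cH)$ to the monoid of natural
endomorphisms of the functor $c\mapsto\cO_c$ from $\cC_n$ to ordinary $B$-algebras. In particular,
$\End(\cH)$ is discrete.
\end{proposition}

\begin{proof}
Let $\rho$ be the functor $c\mapsto R_c$, and let $\cH'$ be the right Kan extension of $\cH\rho$
along $\rho$. Then $\End(\cH\rho)\simeq\Map(\cH,\cH')$, and restriction becomes composition with
the unit $\cH\to\cH'$. By Lemma~\ref{value}, $\End(\cH\rho)$ is the monoid in the statement. Since
$\cH$ is left Kan extended from polynomial algebras, it suffices to show that
\begin{equation}\label{unit}
\cH(P)\longrightarrow\cH'(P)=\lim_{(c,\ P\to R_c)}\cH(R_c)
\end{equation}
is an equivalence for $P=A[t_1,\dots,t_d]$.

For $q\ge0$, take $d(q+1)$ copies of $U$, with universal elements $\tau_{j,l}$ for $1\le j\le d$
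and $0\le l\le q$. Put
\[
c^q=\bigl(U^{\otimes d(q+1)},\ (p^n,\ \tau_{j,l}-\tau_{j,0}: 1\le j\le d,\ 1\le l\le q)\bigr).
\]
A linear change of variables shows that $c^q$ is a test pair. With the maps $P\to R_{c^q}$,
$t_j\mapsto\tau_{j,0}$, the $c^q$ form a cosimplicial object of the index category in
\eqref{unit}. Given an object $(c,P\to R_c)$ of that category, with $c=(Q,I)$, let
$L\subset W(Q)^d$ be the nonempty set of lifts of the image of $(t_1,\dots,t_d)$. By
Notation~\ref{universal}, the simplicial set of maps from $c^\bullet$ to this object is
$[q]\mapsto L^{q+1}$, which is contractible. By Quillen's Theorem A \cite[Theorem 4.1.3.1]{Lur09},
the limit in \eqref{unit} is $\Tot\cH(R_{c^\bullet})$.

Modulo $p$, the diagram $P\to R_{c^\bullet}$ is the base change to $k$ of the \v{C}ech nerve
$T\to T^\bullet$ of the quasisyntomic cover
\[
T=\Fp[t_1,\dots,t_d]\longrightarrow T^0=\Fp[y_{j,\nu}\rt:1\le j\le d,\ \nu\ge0],
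\qquad t_j\mapsto y_{j,0}.
\]
By \eqref{basechange}, the map \eqref{unit} is therefore
$C(T)\otimes^L_{\Z_p}B\to\Tot\bigl(C(T^\bullet)\otimes^L_{\Z_p}B\bigr)$. By Theorem~\ref{bms},
$C(T)$ is represented by the complex of flat $\Z_p$-modules $C(T^\bullet)$. As $\Z_p$ has finite
global dimension, derived tensor products with such a complex can be computed termwise. Hence
\eqref{unit} is an equivalence.
\end{proof}

\subsection{Points of divided power envelopes}
Let $S$ be a $B$-algebra, and let $\theta\colon W(S^\flat)\to S$, $[a]\mapsto a^\sharp$, be
Fontaine's map. Recall that if $Q$ is a perfect $k$-algebra, every $W(k)$-algebra map $W(Q)\to S$
is $\theta\circ W(\alpha)$ for a unique $k$-algebra map $\alpha\colon Q\to S^\flat$. We abbreviate
$W(\alpha)$ to $\alpha$. Theorem~\ref{joyal} lifts $\theta$ to
$\tilde\theta\colon W(S^\flat)\to W(S)$, and $\tilde\theta([a])=[a^\sharp]$ because
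$\delta([a])=0$. We set
\begin{equation}\label{pi}
\pi=\tilde\theta\varphi\colon W(S^\flat)\to W(S),\qquad\text{so that}\qquad
\pi\varphi=F\pi,\qquad \pi([a])=[a^\sharp]^p .
\end{equation}

\begin{definition}
For a test pair $c=(Q,I)$, let $X_c(S)$ be the set of pairs $(\alpha,\beta)$, where
$\alpha\colon Q\to S^\flat$ is a $k$-algebra map and $\beta\colon I\to W(S)$ is an additive map
such that
\begin{equation}\label{axioms}
\beta(gf)=\pi\alpha(g)\,\beta(f),\qquad p\,\beta(f)=\pi\alpha(f),\qquad\beta(p^n)=p^{n-1}
\end{equation}
for all $g\in W(Q)$ and $f\in I$. This set is covariant in $S$ and contravariant in $c$.
\end{definition}

\begin{proposition}\label{points}
Let $c=(Q,I)$ be a test pair, with $f_1,\dots,f_r$ as in Definition~\ref{pair}.
\begin{enumerate}
\item There is a bijection $\Hom_{B\text{-}\mathrm{alg}}(\cO_c,S)\simeq X_c(S)$, natural in $c$
and $S$. The map corresponding to $(\alpha,\beta)$ restricts to $\theta\alpha$ on $W(Q)$.
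\item Given $\alpha\colon Q\to S^\flat$ and $w_1,\dots,w_r\in W(S)$ with $pw_j=\pi\alpha(f_j)$,
there is a unique $(\alpha,\beta)\in X_c(S)$ with $\beta(f_j)=w_j$ for all $j$.
\end{enumerate}
\end{proposition}

\begin{proof}
A $B$-algebra map $\cO_c\to S$ is a ring map $\chi\colon D_c\to S$ extending $\theta\alpha$ for
some $\alpha$, which is unique. By Theorem~\ref{joyal}, to give $\chi$ is to give a $\delta$-map
$\tilde\chi\colon D_c\to W(S)$ extending $\tilde\theta\alpha$. We have $\varphi(I)\subset pD_c$,
as one sees on generators, so we may define
\[
\beta(f)=\tilde\chi\bigl(\varphi(f)/p\bigr)\qquad\text{for } f\in I .
\]
This map satisfies \eqref{axioms}. Its formation is natural in $S$, and it is natural in $c$
because the maps $D_c\to D_{c'}$ commute with $\varphi$. For fixed $\alpha$, we obtain maps
\[
\{\chi\text{ extending }\theta\alpha\}\longrightarrow\{\beta\text{ satisfying \eqref{axioms}}\}
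\longrightarrow\{(w_j)\in W(S)^r\mid pw_j=\pi\alpha(f_j)\},
\]
the second being evaluation at the $f_j$. The composite is bijective by Theorem~\ref{envelope}.
The second map is injective because $p^n,f_1,\dots,f_r$ generate $I$. So both maps are bijective.
\end{proof}

The element of $X_c(\cO_c)$ corresponding to the identity will be called the \emph{universal
point} of $c$.

\begin{example}\label{twopairs}
Two test pairs will control all the others.
\begin{enumerate}
\item Let $c_\flat=(k[x\rt],(p^n))$. A morphism $c_\flat\to(Q,I)$ is an element of $Q$, and
$X_{c_\flat}(S)=S^\flat$.
\item Let $c_M=(U,(p^n,\tau))$. A morphism $c_M\to(Q,I)$ is an element of $I$. By
Notation~\ref{universal} and Proposition~\ref{points}(2), the map
$(\alpha,\beta)\mapsto(\alpha(\tau),\beta(\tau))$ identifies $X_{c_M}(S)$ with
\[
M(S)=\{(t,w)\in W(S^\flat)\times W(S)\mid\pi(t)=pw\}.
\]
This set is a $W(S^\flat)$-module under $g\cdot(t,w)=(gt,\pi(g)w)$, and it contains the element
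$e=(p,1)$. It does not depend on $n$.
\end{enumerate}
\end{example}

\section{Endomorphisms of crystalline cohomology}\label{sec3}

By Propositions~\ref{descent} and~\ref{points} and the Yoneda lemma, an endomorphism of $\cH$ is
the same as an \emph{endomorphism of $X$}, meaning a family of maps $X_c(S)\to X_c(S)$ natural in
$c\in\cC_n$ and in the $B$-algebra $S$. In this section we determine all such families.

\subsection{Constructing the endomorphisms}

\begin{construction}\label{construct}
For $u\in G_n(B)$ and $i\in\Frobk(B)$, define
\[
u\cdot\Frob^i\colon X_c(S)\to X_c(S),\qquad(\alpha,\beta)\mapsto(\varphi^i\alpha,\ uF^i\beta).
\]
The map $\varphi^i\alpha$ is $k$-linear by the condition on $i$. The three equations
\eqref{axioms} are preserved because $\pi\varphi^i=F^i\pi$, $pu=p$ and $p^{n-1}u=p^{n-1}$. The
formula is natural in $c$, $S$ and $B$, and composing two such maps gives the multiplication law
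of Theorem~\ref{main}.
\end{construction}

\begin{remark}
The $\delta$-lift of $\chi\varphi^i$ is $F^i\tilde\chi$. So for constant $i$, the endomorphism
$1\cdot\Frob^i$ acts on $\cO_c=D_c\otimes_{W(k)}B$ as $\varphi^i\otimes1$: it is the usual power
of the crystalline Frobenius. The endomorphism $u\cdot\Frob^0$ fixes the image of $W(Q)$, and for
$f\in I$ it multiplies $\varphi(f)/p$ by the zeroth component of $u$.
\end{remark}

\subsection{Two rigidity lemmas}
The first lemma will determine the effect of an endomorphism on $\alpha$, and the second its
effect on $\beta$.

\begin{lemma}\label{tilt}
Let $\sigma\colon S^\flat\to S^\flat$ be a ring endomorphism, natural in the $B$-algebra $S$. Then
$\sigma=\varphi^i$ for a unique locally constant function $i\colon\Spec B\to\Z$.
\end{lemma}

\begin{proof}
The functor $S\mapsto S^\flat$ is represented by $B[x\rt]$, and its multiplication is given by
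$x^s\mapsto x^s\otimes x^s$. Write $\sigma^*(x^s)=\sum_tb_{s,t}x^t$. Since $\sigma$ preserves
products and $1$, for each $s$ the $b_{s,t}$ are orthogonal idempotents with sum $1$. After
splitting $B$ into finitely many factors, we may assume that $B\ne0$ and $\sigma^*(x)=x^q$ for
some $q\in\N[1/p]$. Taking $p^\nu$-th powers shows that $\sigma^*(x^{1/p^\nu})=x^{q/p^\nu}$ for
all $\nu$. Thus $\sigma(a)=a^q$, and $q\neq0$ since $\sigma(0)=0$.

Write $q=p^iN$ with $i\in\Z$ and $N$ a positive integer prime to $p$. Then
$\varphi^{-i}\sigma\colon a\mapsto a^N$ is additive. Taking for $S$ an algebraically closed field,
we get the polynomial identity $(1+z)^N=1+z^N$ in characteristic $p$. The coefficient of $z$
forces $N=1$. Finally, $\sigma^*(x)$ determines $i$.
\end{proof}

\begin{lemma}\label{rigid}
Let $N\ge2$ be an integer, and let $\lambda\colon M(S)\to S$ be an additive map, natural in the
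$B$-algebra $S$. Assume that
\[
\lambda(g\cdot e)=0\qquad\text{and}\qquad\lambda([a]\cdot\mu)=(a^\sharp)^N\lambda(\mu)
\]
for all $g\in W(S^\flat)$, $a\in S^\flat$ and $\mu\in M(S)$. Then $\lambda=0$.
\end{lemma}

\begin{proof}
The statement does not involve $n$, so we may work with $\cC_1$. For $c=(Q,I)\in\cC_1$ with
universal point $(\alpha,\beta)$, define
\[
\ell\colon I\to\cO_c,\qquad\ell(f)=\lambda(\alpha(f),\beta(f)).
\]
This map is additive and natural in $c$, and $\ell([a]f)=[a]^N\ell(f)$ for $a\in Q$. It kills
$pW(Q)$, because $\beta(p)=1$ gives $(\alpha(pg),\beta(pg))=\alpha(g)\cdot e$.

For the pair $(k[x\rt],(p,[x]))$, use the basis \eqref{basis} to write
$\ell([x])=\sum_sb_sx\pd{s}$ with $b_s\in B$. By naturality, for every $c\in\cC_1$ we have
\[
\ell([a])=\sum_sb_s\,a\pd{s}\qquad\text{whenever }[a]\in I .
\]
Now let $Q=k[x\rt,y\rt]$. For $I=(p,[x])$, the equation $\ell([xy])=[y]^N\ell([x])$ reads
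\[
\sum_sb_s\,x\pd{s}[y]^s=\sum_sb_s\,x\pd{s}[y]^N ,
\]
so $b_s=0$ for $s\ne N$. For $I=(p,[x],[y])$, the congruence $[x+y]\equiv[x]+[y]\pmod p$ and
\eqref{modp} give
\[
0=\ell([x+y])-\ell([x])-\ell([y])=b_N\Bigl(\sum_{0<j<N}x\pd{j}y\pd{N-j}+pz\Bigr)
\]
for some $z\in\cO_c$. Since $N\ge2$, the coefficient of $x\pd{1}y\pd{N-1}$ in the bracket lies in
$1+pB\subset B^\times$. Hence $b_N=0$.

For any $c\in\cC_1$, every element of $I$ is of the form $[a]+pg$ with $[a]\in I$, so $\ell=0$.
For $c=c_M$, the element $\ell(\tau)$ is the value of $\lambda$ at the universal element of $M$.
Therefore $\lambda=0$.
\end{proof}

\subsection{Determining the endomorphism monoid}

\begin{proof}[Proof of Theorem~\ref{main}]
Discreteness is part of Proposition~\ref{descent}. In view of Construction~\ref{construct}, it
remains to show that every endomorphism $\Phi$ of $X$ equals $u\cdot\Frob^i$ for a unique pair
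$(u,i)$. We write $\Phi(\alpha,\beta)=(\alpha',\beta')$.

\smallskip
\emph{Step 1: the effect on $\alpha$.}
Let $\sigma\colon S^\flat\to S^\flat$ be the action of $\Phi$ on $X_{c_\flat}(S)$. Naturality along
the morphisms $c_\flat\to c$ gives $\alpha'=\sigma\alpha$ for every point of every test pair. In
particular, $\sigma\alpha$ is a $k$-algebra map for every $k$-algebra map
$\alpha\colon k[x\rt,y\rt]\to S^\flat$, so $\sigma$ is a $k$-algebra map. By Lemma~\ref{tilt},
$\sigma=\varphi^i$. After splitting $B$ into finitely many factors, we may assume that $B\neq 0$
and that $i\in\Z$ is constant.

Apply $\Phi$ to the universal point of $c=(k[x\rt],(p^n,[x]))$. By \eqref{pi}, the zeroth
component of the equation $p\beta'([x])=\pi\varphi^i\alpha([x])$ shows that
$[x]^{p^{i+1}}\in p\cO_c$. If $i<0$, then $[x]^{p^{i+1}}=x\pd{p^{i+1}}$ belongs to the basis
\eqref{basis}, which is impossible since $pB\neq B$. Thus $i\geq0$, and so $i\in\Frobk(B)$.

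\smallskip
\emph{Step 2: the effect on $\beta$.}
By Step 1, $\Phi$ acts on $X_{c_M}(S)=M(S)$ by $(t,w)\mapsto(\varphi^i(t),h(t,w))$, for some map
$h\colon M(S)\to W(S)$ natural in $S$. Naturality along the morphisms $c_M\to c$ gives
\begin{equation}\label{h}
\beta'(f)=h(\alpha(f),\beta(f))\qquad\text{for all } f\in I,
\end{equation}
for every point of every test pair. We claim that
\begin{equation}\label{linear}
h(g\cdot\mu_1+\mu_2)=F^i\pi(g)\,h(\mu_1)+h(\mu_2)
\qquad\text{for } g\in W(S^\flat),\ \mu_1,\mu_2\in M(S).
\end{equation}
Indeed, let $\tau_1,\tau_2,\tau_3$ be the universal elements of $W(U^{\otimes3})$. By
Proposition~\ref{points}(2), the test pair $(U^{\otimes3},(p^n,\tau_1,\tau_2))$ has a point
$(\alpha,\beta)$ with $\alpha(\tau_3)=g$ and $(\alpha(\tau_j),\beta(\tau_j))=\mu_j$ for $j=1,2$.
Since $(\varphi^i\alpha,\beta')$ is again a point, we have
\[
\beta'(\tau_3\tau_1+\tau_2)=F^i\pi(g)\,\beta'(\tau_1)+\beta'(\tau_2),
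\]
and \eqref{h} turns this into \eqref{linear}.

Define $u=h(e)\in W(B)$. As $(p,u)=\Phi(e)$ lies in $M(B)$, we have $pu=p$. Taking $f=p^n$ in
\eqref{h} gives $p^{n-1}=h(p^{n-1}e)=p^{n-1}u$. Hence $u\in G_n(B)$.

\smallskip
\emph{Step 3: comparison with $u\cdot\Frob^i$.}
By \eqref{h}, we must show that the natural map
\[
\varepsilon\colon M(S)\to W(S),\qquad\varepsilon(t,w)=h(t,w)-uF^i(w),
\]
is zero. By \eqref{linear}, it is additive and satisfies
$\varepsilon(g\cdot\mu)=F^i\pi(g)\varepsilon(\mu)$. By the choice of $u$, it kills $e$.

Suppose that, for some $j\ge0$, the map $\varepsilon$ takes values in $V^jW(S)$ for all $S$. Let
$\lambda$ be its composite with $V^jW(S)\to V^jW(S)/V^{j+1}W(S)=S$. We have
\[
F^i\pi([a])=[a^\sharp]^{p^{i+1}}\qquad\text{and}\qquad[b]\,V^j(z)=V^j([b]^{p^j}z).
\]
So $\lambda$ satisfies the hypotheses of Lemma~\ref{rigid} with $N=p^{i+j+1}\geq2$. Therefore
$\lambda=0$, and $\varepsilon$ takes values in $V^{j+1}W(S)$. By induction on $j$, we get
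$\varepsilon=0$, that is, $\Phi=u\cdot\Frob^i$.

Finally, $u\cdot\Frob^i$ determines $i$ by its action on $X_{c_\flat}$, and it determines $u$
because it sends $e\in M(B)$ to $(p,u)$.
\end{proof}

\end{document}
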